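\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\nopagebreak\noindent}

\title{\bf Invasion from a single front-like datum for reaction-diffusion equations in periodic media}
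\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Keywords:} reaction-diffusion equations, periodic domains, invasion, blocking, pinning.\\
\noindent\textbf{MSC:} 35K57, 35B40, 35B51

\begin{abstract}
Ducasse and Rossi proved that large compactly supported data invade a periodic medium if and only if all front-like data do. They asked whether one invading front-like datum in each direction is enough. We settle this question. The answer is positive if the reaction is of class $C^1$ and the states $0$ and $1$ are linearly stable, in any dimension, in any periodic domain and with any drift. More precisely, in each direction either all front-like solutions spread with positive speed, or each of them is stopped within a bounded distance. For data vanishing on a half-space, no condition on the state $0$ is needed. The answer is negative if any one of the three hypotheses is dropped. In particular, we exhibit a smooth bistable equation for which the Heaviside datum invades in every direction, while no compactly supported datum invades.
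\end{abstract}

\section{Introduction}

\subsection{Large time behavior of front-like solutions}

In the theory started by Fisher \cite{F}, Kolmogorov, Petrovski and Piskunov \cite{KPP} and Aronson and Weinberger \cite{AW}, the fate of a localized population is read off from the behavior of planar solutions. We study this principle for the problem
\begin{equation}\label{evol}
\begin{cases}
\partial_t u=\LL u+f(x,u), & t>0,\ x\in\Om,\\
\nu\cdot A(x)\nabla u=0, & t>0,\ x\in\partial\Om,
\end{cases}
\qquad \LL u:=\nabla\cdot(A(x)\nabla u)+q(x)\cdot\nabla u,
\end{equation}
in the framework of Ducasse and Rossi \cite{DR}. The set $\Om\subset\R^N$ is a connected open set of class $C^3$, possibly $\R^N$, with exterior normal $\nu$. It is invariant under the lattice $\Gamma:=L_1\Z\times\dots\times L_N\Z$, and so are $A$, $q$, $f$. The matrix $A\in C^3(\cO)$ is symmetric and uniformly elliptic, $q\in C^{1,\alpha}(\cO)$, and $f$ is Lipschitz-continuous on $\cO\times[0,1]$. Finally,
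\[
f(\cdot,0)=f(\cdot,1)=0,\qquad f>0\ \text{ in }\cO\times(\theta,1),\ \text{ for some }\theta\in[0,1).
\]
All initial data are measurable and take values in $[0,1]$.

\begin{definition}
Let $e\in\Sph$. A datum $u_0$ is \emph{front-like in the direction $e$} if it tends to $1$ as $x\cdot e\to-\infty$ and to $0$ as $x\cdot e\to+\infty$. We say that a solution $u$, or its datum,
\begin{itemize}
\item \emph{invades} if $u(t,\cdot)\to1$ as $t\to+\infty$, locally uniformly in $\cO$;
\item is \emph{blocked in the direction $e$} if $\displaystyle\limsup_{x\cdot e\to+\infty}\ \sup_{t>0}u(t,x)<1$.
\end{itemize}
\end{definition}

Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.3]{DR}}]\label{th:DR}
These two properties are equivalent:
\begin{enumerate}[$(i)$]
\item every front-like datum, in every direction, invades;
\item for each $\eta\in(\theta,1)$ there is $r>0$ such that every datum larger than $\eta$ in $\Om\cap B_r$ invades.
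\end{enumerate}
\end{theorem}

Property $(i)$ involves data with arbitrary tails, and is hard to check. Ducasse and Rossi show that one invading front-like datum in one direction does not imply $(ii)$. In \cite[Remark 1]{DR} they leave the following question open.

\medskip
\noindent\textbf{Question.} \emph{Suppose that in each direction there is one front-like datum that invades. Does $(ii)$ hold?}
\medskip

The difficulty is that invasion carries no information on the speed. At the threshold between pinning and propagation, the medium may contain stationary fronts that attract from behind and repel ahead. A front-like datum need not lie below any of them, because of its tails, and a tiny excess might then carry the solution across all of them, more and more slowly.

The results we know leave this situation aside. Weinberger \cite{W} deduces the spreading of localized data from the positivity of planar spreading speeds. In \cite[Theorem 1.5]{DR}, and in the bistable results of Guo, Hamel and Rossi \cite{GHR}, one assumes that there are pulsating fronts with positive speed. Giletti and Rossi \cite{GR} treat the case where $\Om=\R^N$, $q=0$, $f\in C^1$, the states $0$ and $1$ are linearly stable, and each periodic steady state is linearly stable or linearly unstable. They characterize the invasion of large data by the positivity of the speeds of the propagating terraces. Their theorem on front-like data requires nonzero speeds, and they observe that zero speeds call for a different argument. In dimension one, for large or small periods, Ding, Liang and Xu \cite{DLX} reduce the dynamics near a family of fronts to a flow on the circle. They show in particular that semistable stationary fronts do occur.

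\subsection{Statement of the main results}

\subsubsection{Invasion from one datum in each direction}

When $\partial_sf$ is continuous near $s=i\in\{0,1\}$, we let $\mu_i$ and $\varphi_i>0$ be the periodic principal eigenvalue and eigenfunction defined by
\[
(\LL+\partial_sf(x,i))\varphi_i=-\mu_i\varphi_i\ \text{ in }\Om,\qquad \nu\cdot A\nabla\varphi_i=0\ \text{ on }\partial\Om.
\]
The state $i$ is linearly stable if $\mu_i>0$. Since $\partial_sf(\cdot,1)\le0$, the condition $\mu_1>0$ just means that $\partial_sf(\cdot,1)\not\equiv0$.

\begin{hypothesis}\label{H1}
The derivative $\partial_sf$ exists and is continuous in $\cO\times[0,1]$, and $\mu_1>0$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
Either $\mu_0>0$, or $q\equiv0$ and $\mu_0\neq0$.
\end{hypothesis}

For $e\in\Sph$ we consider the following spreading property.
\begin{itemize}
\item[$(S_e)$] There is $c>0$ such that every solution with $\liminf_{x\cdot e\to-\infty}u_0(x)>\theta$ satisfies
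\[
\inf_{x\cdot e\le ct}u(t,x)\underset{t\to+\infty}{\longrightarrow}1.
\]
\end{itemize}
Our main result says that there is no intermediate regime between $(S_e)$ and blocking.

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{H1}, and let $e\in\Sph$ be such that $(S_e)$ fails. Then every datum that vanishes on a half-space $\{x\cdot e>R\}$ is blocked in the direction $e$. If Hypothesis \ref{H2} holds too, the same is true of every datum that tends to $0$ as $x\cdot e\to+\infty$.
\end{theorem}

The direction $e$ may be irrational. Nothing is assumed about the existence of fronts or about the intermediate steady states. The Question is answered as follows.

\begin{corollary}\label{cor}
Under Hypothesis \ref{H1}, properties $(i)$-$(ii)$ are equivalent to
\begin{enumerate}
\item[$(iii)$] for each $e\in\Sph$, the datum $\one_{\{x\cdot e<0\}}$ invades.
\end{enumerate}
Under Hypotheses \ref{H1} and \ref{H2}, they are also equivalent to
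\begin{enumerate}
\item[$(iv)$] for each $e\in\Sph$, some datum that is front-like in the direction $e$ invades.
\end{enumerate}
\end{corollary}

Indeed, $(i)$ implies $(iii)$ and $(iv)$. Conversely, an invading datum is not blocked, so Theorem \ref{th:main} yields $(S_e)$ for all $e$, whence $(i)$. The corollary covers for instance the equation $\partial_tu=\Delta u+u(1-u)(u-\theta)$, $0<\theta<1$, in any domain with periodic holes.

\subsubsection{Role of the hypotheses}

In the full generality of Theorem \ref{th:DR}, the answer to the Question is negative.

\begin{theorem}\label{th:counter}
Let $N\ge1$. In each of the following cases, there is a periodic $f$ with the stated properties such that no compactly supported datum invades for the equation $\partial_tu=\Delta u+f(x,u)$ in $\R^N$.
\begin{enumerate}[$(a)$]
\item The function $f$ is $C^\infty$, negative for $s\in(0,\theta)$ and positive for $s\in(\theta,1)$. It equals $-s$ near $s=0$ and $(1-s)^4$ near $s=1$. The datum $\one_{\{x\cdot e<0\}}$ invades for every $e$.
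\item The function $f$ is Lipschitz-continuous. It equals $-s$ near $s=0$ and $1-s$ near $s=1$. The datum $1/\max\{1,x\cdot e\}$ invades for every $e$.
\item The function $f$ is $C^\infty$ and independent of $x$. It is nonpositive near $s=0$ and equals $1-s$ near $s=1$. Some front-like datum $u_0(x\cdot e)$ invades for every $e$.
\end{enumerate}
\end{theorem}

Each example violates exactly one of our assumptions: $\mu_1=0$ in $(a)$, $f$ is not $C^1$ in $(b)$, and $\mu_0=0$ in $(c)$. Examples $(a)$ and $(b)$ also show that one cannot replace these assumptions by the monotonicity of $f$ near $0$ and $1$, which suffices in \cite[Theorem 1.5]{DR}. We do not know whether the $C^1$ regularity away from $s=1$ is needed for the implication $(iii)\Rightarrow(ii)$.

\begin{remark}
In the presence of a drift, the case $\mu_0<0$ has to be excluded as well. Consider $\partial_tu=\Delta u+3\partial_{x_1}u+u(1-u)$, and let $\Psi$ be the profile of the front of speed $4$ for the same equation without drift \cite{KPP}. Then $\Psi(x\cdot e-(4-3e\cdot e_1)t)$ is an invading front-like solution for each $e$. On the other hand, solutions with compactly supported data lie below a supersolution $Ce^{-x_1-t}$.
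\end{remark}

In Section \ref{sec:barrier} we show that the failure of $(S_e)$ produces a stationary supersolution $w<1$. This is a variant of the recursion of Weinberger \cite{W}. To prove Theorem \ref{th:main} in Section \ref{sec:blocking}, we absorb the tails of the datum in an exponentially decaying perturbation of $w$, an idea that goes back to Fife and McLeod \cite{FM}. They compensate for the perturbation by shifting the front, which is impossible for a pinned front. We use instead an alternative, proved in Section \ref{sec:linear}: either $w$ is exponentially stable, or a deficit below $w$ outlives the perturbation all along the interface. It expresses the equality of two generalized principal eigenvalues. Such equalities are known for almost periodic and uniquely ergodic coefficients in $\R^N$, see \cite{LS,BN}. We give a direct proof adapted to our setting. Theorem \ref{th:counter} is proved in Section \ref{sec:counter}.

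\section{A stationary barrier}\label{sec:barrier}

This section uses neither Hypothesis \ref{H1} nor Hypothesis \ref{H2}. We fix $e\in\Sph$ and call \emph{slab} any set $\cO\cap\{|x\cdot e|\le R\}$. For $k\in\Gamma$, we set $Q_k:=k+(\cO\cap\prod_i[0,L_i])$. We let $M$ be a Lipschitz constant of $f$ in $s$, and we extend $f$ to all $s\in\R$ with the same constant. Under Hypothesis \ref{H1} we take the $C^1$ affine extension. Differential inequalities are understood almost everywhere, for functions that are locally in $W^{2,r}$ for all $r<\infty$ and satisfy the boundary condition. As usual, minima of supersolutions count as supersolutions, and maxima of subsolutions as subsolutions.

We fix a $C^2$ map $X:\cO\to\R^N$ such that $X(x)-x$ is periodic and $\nu\cdot A\nabla X_i=0$ on $\partial\Om$ for all $i$. It is obtained by adding to $x_i$ a suitable variable multiple of the distance to $\partial\Om$, cut off away from the boundary. Functions of $X$ satisfy the boundary condition. Moreover, there is $b_0$ such that
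\begin{equation}\label{exp}
E_\xi(t,x):=e^{\xi\cdot X(x)+b_0t}\quad\text{satisfies}\quad \partial_tE_\xi\ge\LL E_\xi+ME_\xi,\quad\text{for all }\xi\in\Sph.
\end{equation}

Let $\rho$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,+\infty)$. Fix $\eta\in(\theta,1)$, and then $K$ so large that $f(x,s)+K(\eta-s)^+>0$ in $\cO\times[0,1)$. For $\sigma\in\R$, let $U^\sigma$ solve the penalized problem
\begin{equation}\label{pen}
\partial_tU=\LL U+f(x,U)+K\rho(x\cdot e-\sigma)(\eta-U)^+,\qquad U(0,\cdot)=0,
\end{equation}
with the boundary condition of \eqref{evol}. The function $U^\sigma$ takes values in $[0,1]$, is nondecreasing in $t$, and is continuous and nondecreasing in $\sigma$. As $t\to+\infty$, it converges to a stationary solution $w^\sigma$ of the equation in \eqref{pen}. In particular, $w^\sigma$ is a supersolution of \eqref{evol}. We have
\begin{equation}\label{cov}
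U^\sigma(t,x+k)=U^{\sigma-k\cdot e}(t,x),\qquad w^\sigma(x+k)=w^{\sigma-k\cdot e}(x)\qquad\text{for }k\in\Gamma.
\end{equation}

The map $\sigma\mapsto w^\sigma=\sup_tU^\sigma(t,\cdot)$ is nondecreasing and lower semicontinuous, hence \emph{left-continuous}. By elliptic estimates, its one-sided limits at any point of $[-\infty,+\infty]$ are locally uniform in $x$. The limits at $\pm\infty$ are periodic by \eqref{cov}. The one at $+\infty$ solves $\LL w+f(x,w)+K(\eta-w)^+=0$, so it equals $1$ by the choice of $K$. The one at $-\infty$ is a periodic steady state $p\ge0$ of \eqref{evol}. Hence, for each $\sigma$,
\begin{equation}\label{limits}
w^\sigma(x)\underset{x\cdot e\to-\infty}{\longrightarrow}1,\qquad w^\sigma(x)-p(x)\underset{x\cdot e\to+\infty}{\longrightarrow}0.
\end{equation}
We set $w:=w^0$. By the strong maximum principle and Hopf's lemma, $w>0$ in $\cO$, and either $w\equiv1$ or $w<1$ in $\cO$. Since $w(\cdot+k)$ is nonincreasing with respect to $k\cdot e$, in the second case we have
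\begin{equation}\label{bounds}
\inf_{x\cdot e\le R}w>0,\qquad \sup_{x\cdot e\ge -R}w<1\qquad\text{for all }R.
\end{equation}

\begin{proposition}\label{pro:w}
Property $(S_e)$ holds if and only if $w\equiv1$, and if and only if the datum $\eta'\one_{\{x\cdot e<0\}}$ invades for some $\eta'<1$.
\end{proposition}

\begin{proof}
If $w<1$, then each datum $\eta'\one_{\{x\cdot e<0\}}$ with $\eta'<1$ lies below a translate of $w$. So it does not invade, and $(S_e)$ fails. It remains to derive $(S_e)$ from $w\equiv1$.

By \eqref{cov}, $U^0(t,x+k)\ge U^0(t,x)$ when $k\cdot e\le0$. Hence $U^0(t,\cdot)\to1$ uniformly on each half-space $\{x\cdot e\le R\}$. Take $T$ such that $U^0(T,\cdot)\ge\eta$ on $\{x\cdot e\le0\}$. For $t\ge T$ the penalization vanishes, and $U^0$ solves \eqref{evol}.

Let $u$ be a solution with $\liminf_{x\cdot e\to-\infty}u_0>y_0>\theta$, and let $y$ solve $\dot y=\min_xf(x,y)$, $y(0)=y_0$. Then $y$ increases to $1$. By \eqref{exp}, $y(t)-CE_e$ is a subsolution, and it is initially below $u$ if $C$ is large. We can therefore find $t_0$ and $k\in\Gamma$ such that
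\begin{equation}\label{above}
u(t_0+t,x+k)\ge\eta\qquad\text{for }0\le t\le T,\ x\cdot e\le0.
\end{equation}
This translate of $u$ solves the equation in \eqref{pen}, with $\sigma=0$, for $t\le T$. It is thus above $U^0$ up to time $T$, and then for all times. So $u(t,\cdot)\to1$ uniformly on each half-space $\{x\cdot e\le R\}$.

Apply this to the solution $v$ with datum $\eta\one_{\{x\cdot e<0\}}$. Given $k_0\in\Gamma$ with $k_0\cdot e>0$, there is $\tau>0$ such that $v(\tau,\cdot+k_0)\ge v(0,\cdot)$. It follows that $v(t+n\tau,x+nk_0)\ge v(t,x)$ for all integers $n\ge0$. Hence $v$ spreads with any speed $c<k_0\cdot e/\tau$. By \eqref{above}, so does $u$.
\end{proof}

\section{The linearized problem}\label{sec:linear}

In this section and the next one, we assume that Hypothesis \ref{H1} holds and that $w<1$. We set
\[
V^\sigma(x):=\partial_sf(x,w^\sigma(x)),\qquad V:=V^0.
\]
We denote by $P^\sigma_t$ the semigroup generated by $\LL+V^\sigma$ with the boundary condition of \eqref{evol}, and $P_t:=P_t^0$. Our goal is the following alternative.

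\begin{proposition}\label{pro:alt}
For every $\gamma>0$ there is a positive function $\psi$, bounded and bounded away from zero on each slab, which satisfies one of the following:
\begin{enumerate}
\item[\rm(A)] $(\LL+V+\gamma)\psi\le0$;
\item[\rm(B)] $(\LL+V+2\gamma)\psi\ge0$, $\ \psi\le Cw$ for some $C$, and $\psi(x)\to0$ as $|x\cdot e|\to\infty$.
\end{enumerate}
\end{proposition}

We shall use the parabolic Harnack inequality up to the boundary (see \cite[Chapter VI]{L}). As $\Om$ is connected and periodic, it takes this form. For each $r\ge1$ there is $\kappa_r$ such that, for every bounded $g\ge0$,
\begin{equation}\label{harnack}
\max_{Q_k}P_tg\le\kappa_r\min_{Q_j}P_{t+t'}g\qquad\text{if }t\ge1,\ \ 1\le t'\le r,\ \ |j-k|\le r.
\end{equation}
Define
\[
R_0:=\max_iL_i,\qquad\Lambda:=\{k\in\Gamma:|k\cdot e|\le R_0\},\qquad \Sigma:=\bigcup_{k\in\Lambda}Q_k,\qquad\chi:=\one_\Sigma .
\]
The points of any given slab lie at a bounded distance from $\Sigma$. Hence, by \eqref{harnack},
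\begin{equation}\label{pos}
P_t\chi\ \text{ is bounded away from zero on each slab, uniformly in }t\in[2,3].
\end{equation}
Consider the growth rate
\[
\lambda:=\limsup_{t\to+\infty}\frac1t\log\sup_\Sigma P_t\chi\ \le M.
\]
The key point is that this rate, which is defined by the best locations in $\Sigma$, is achieved at all of them.

\begin{lemma}\label{lem:unif}
If $\lambda'<\lambda$, there is $\tau\ge3$ such that $P_\tau\chi\ge e^{\lambda'\tau}\chi$.
\end{lemma}

We first deduce the proposition from it.

\begin{proof}[Proof of Proposition \ref{pro:alt}]
If $\lambda<-\gamma$, take $\psi:=\int_0^\infty e^{\gamma t}P_t\chi\,dt$. By \eqref{harnack}, the integral converges uniformly on each slab, and $(\LL+V+\gamma)\psi=-\chi$. This is case (A).

If $\lambda\ge-\gamma$, apply Lemma \ref{lem:unif} with $\lambda'=-2\gamma$ and take $\psi:=\int_0^\tau e^{2\gamma t}P_t\chi\,dt$. Then
\[
(\LL+V+2\gamma)\psi=e^{2\gamma\tau}P_\tau\chi-\chi\ge0.
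\]
Comparison with $E_{\pm e}$ shows that $\psi\le Ce^{-|x\cdot e|}$. Moreover, $\chi\le Cw$ by \eqref{bounds} and $\LL w\le Mw$, so that $P_t\chi\le Ce^{2Mt}w$. This is case (B). In both cases, the lower bound on slabs follows from \eqref{pos}.
\end{proof}

We shall reduce Lemma \ref{lem:unif} to a statement about paths in the lattice. A \emph{chain} of length $n\ge1$ is a sequence $(k_0,\dots,k_n)$ in $\Gamma$. Its \emph{steps} are the vectors $m_i:=k_i-k_{i-1}$ and its \emph{phases} are the numbers $k_i\cdot e$. Given a function $a:\R\times\Gamma\to\R$, its \emph{weight} is
\[
\WW:=\sum_{i=1}^na(k_{i-1}\cdot e,m_i).
\]

\begin{lemma}\label{lem:chain}
Assume that each function $a(\cdot,m)$ is right-continuous and has one-sided limits at every point of $[-\infty,+\infty]$, and that, for some $b\ge1$,
\begin{equation}\label{a}
a(z,m)\le b-|m|,\qquad|a(z,m)-a(z',m)|\le b\qquad\text{for all }z,z',m.
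\end{equation}
Assume that there are chains of arbitrarily large length $n$, with both ends in $\Lambda$ and with weight at least $4n$. Then there is $n\ge3$ such that every $j\in\Lambda$ is the last point of a chain of length $n$ that starts in $\Lambda$ and has nonnegative weight.
\end{lemma}

\begin{proof}
For $\delta>0$, set $\Gamma_\delta:=\{h\in\Gamma:0\le h\cdot e<\delta\}$. We call \emph{loop} a chain whose first and last phases coincide.

\step{Step 1. Reduction to chains that can be translated.}
It is enough to prove the following claim.
\begin{quote}
There are $\delta\in(0,R_0]$, $R>0$, and chains of arbitrarily large length $n$, with first and last phases in $[-R,R]$, all of whose translates by elements of $\Gamma_\delta$ have weight at least $n$.
\end{quote}
Indeed, the group $\{k\cdot e:k\in\Gamma\}$ is either discrete or dense in $\R$. In both cases there is a finite set $F\subset\Gamma$ such that every $k\in\Gamma$ with $|k\cdot e|\le R+R_0$ belongs to $\Gamma_\delta+F$. Take a chain as in the claim, and $j\in\Lambda$. Write $j-k_n=h+m$ and then $k_0+h=h'+m'$, with $h,h'\in\Gamma_\delta\subset\Lambda$ and $m,m'\in F$. The chain $(h',k_0+h,\dots,k_n+h,j)$ has length $n+2$. By \eqref{a}, its weight is at least $n-C$, where $C$ is independent of $n$ and $j$. It suffices to take $n\ge C$.

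\step{Step 2. The case where some loop has weight larger than its length.}
By right-continuity, if $\delta$ is small, the same holds for all translates of this loop by $\Gamma_\delta$. Translating the loop by a multiple of the difference of its ends does not change its phases. Concatenating such translates proves the claim.

\step{Step 3. Erasing the loops.}
Assume now that the weight of each loop is at most its length. Take a chain of length $n_0$, with ends in $\Lambda$ and weight at least $4n_0$. If two of its phases coincide, delete the steps between them and keep the others. The remaining steps keep their phases, the ends remain in $\Lambda$, and the difference between weight and length does not decrease. After finitely many deletions we obtain a chain of length $n\le n_0$, with \emph{pairwise distinct phases}, whose weight satisfies $\WW-n\ge3n_0$. Together with \eqref{a}, this gives
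\begin{equation}\label{erased}
\WW\ge4n,\qquad n\ge3n_0/b,\qquad\sum_{i=1}^n|m_i|\le bn.
\end{equation}
In particular, $n$ can be taken arbitrarily large.

\step{Step 4. Translating a chain with distinct phases.}
Because of the existence of one-sided limits, there is a finite set $J\subset\R$ such that the finitely many functions $a(\cdot,m)$ with $|m|\le b^2$ have oscillation at most $1$ on each component of $\R\setminus J$. Let us bound the loss of weight when the chain of Step 3 is translated by $h\in\Gamma_\delta$.

By \eqref{erased}, at most $n/b$ steps have $|m_i|>b^2$. Each of them loses at most $b$, for a total of at most $n$. Among the other steps, those whose initial phase is at distance larger than $\delta$ from $J$ lose at most $1$ each, again for a total of at most $n$. To count the remaining steps, set
\[
\ell(\delta):=\inf\{|m|:\ m\in\Gamma,\ 0<|m\cdot e|\le2\delta\},
\]
which tends to $+\infty$ as $\delta\to0$. Since the phases are distinct, two points of the chain whose phases are within $\delta$ of the same element of $J$ are at least $\ell(\delta)$ apart. By the last inequality in \eqref{erased}, there are at most $1+bn/\ell(\delta)$ such points for each element of $J$. So the remaining steps lose at most $b\,\#J\,(1+bn/\ell(\delta))$. This is at most $n$ if we fix $\delta$ small and then take $n$ large. The translated chain thus has weight at least $4n-3n$, and the claim follows.
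\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
For $T>1$, define
\[
a(z,m):=\log\max_{Q_m}P_T^{-z}\one_{Q_0}.
\]
By \eqref{cov}, $\max_{Q_j}P_T\one_{Q_k}=e^{a(k\cdot e,\,j-k)}$ for $j,k\in\Gamma$. Comparison with $E_\xi$, $\xi=-m/|m|$, gives
\[
a(z,m)\le C_0T-|m|,
\]
with $C_0$ independent of $T$. Since $|V^\sigma|\le M$, we also have $|a(z,m)-a(z',m)|\le2MT$. Solutions of the linear problem depend continuously on the potential, for bounded locally uniform convergence. The properties of $\sigma\mapsto w^\sigma$ therefore imply that $a(\cdot,m)$ is right-continuous and has one-sided limits everywhere in $[-\infty,+\infty]$. Hence $a$, minus any constant, satisfies the first assumption of Lemma \ref{lem:chain}.

Let $\WW_n$ be the supremum of the weights of the chains of length $n$ with ends in $\Lambda$. By the semigroup property, for $j\in\Lambda$, the quantity $\max_{Q_j}P_{nT}\chi$ is at most the sum of $e^{\WW}$ over the chains of length $n$ from $\Lambda$ to $j$. Such a chain is determined by its steps. Writing $e^\WW\le e^{(1-1/T)\WW_n}e^{\WW/T}$, we find
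\[
\sup_\Sigma P_{nT}\chi\le e^{(1-1/T)\WW_n}\Big(\sum_{m\in\Gamma}e^{C_0-|m|/T}\Big)^n\le e^{(1-1/T)\WW_n}(CT^N)^n,
\]
with $C$ independent of $T$. By \eqref{harnack}, the upper limit that defines $\lambda$ can be computed along the multiples of $T$. It follows that
\[
\Big(1-\frac1T\Big)\limsup_{n\to\infty}\frac{\WW_n}n\ge\lambda T-\log(CT^N).
\]
As $\lambda'<\lambda$, we can fix $T$ so large that
\[
\limsup_{n\to\infty}\frac{\WW_n}{n}>\omega+4,\qquad\text{where }\ \omega:=\lambda'(T+1)+\log\kappa_1 .
\]
Apply Lemma \ref{lem:chain} to $a-\omega$. There is $n\ge3$ such that each $j\in\Lambda$ is reached from $\Lambda$ by a chain of length $n$ with $\WW\ge n\omega$. On the other hand, \eqref{harnack} yields
\[
P_{T+1}\one_{Q_k}\ge\kappa_1^{-1}e^{a(k\cdot e,\,m)}\one_{Q_{k+m}}\qquad\text{for all }k,m\in\Gamma .
\]
Iterating this inequality along the chain, we obtain $P_{n(T+1)}\chi\ge\kappa_1^{-n}e^{n\omega}=e^{\lambda'n(T+1)}$ on $Q_j$. This is the result, with $\tau=n(T+1)$.
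\end{proof}

\section{Blocking}\label{sec:blocking}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $(S_e)$ fails, $w<1$ by Proposition \ref{pro:w}. Recall the steady state $p$ in \eqref{limits}. We single out the case
\begin{equation}\label{star}
p\equiv0\quad\text{and}\quad\mu_0>0.
\end{equation}
For any small $\delta>0$, we shall build a supersolution $\bar u$ of \eqref{evol} such that
\begin{equation}\label{goal}
\begin{cases}
\bar u\le w+\delta\ \text{ for all }t\ge0,\\
\bar u(0,\cdot)\ge w/2\ \text{ in }\cO,\quad\text{and}\quad\bar u(0,x)\ge1\ \text{ if }-x\cdot e\text{ is large},\\
\inf\bar u(0,\cdot)>0\ \text{ in case \eqref{star}}.
\end{cases}
\end{equation}

\step{Step 1. The tails.}
Take $\gamma>0$ with $4\gamma<\mu_1$, and also $4\gamma<\mu_0$ in case \eqref{star}. Set
\[
\zeta:=\begin{cases}\rho(e\cdot X)\varphi_1+(1-\rho(e\cdot X))\varphi_0&\text{in case \eqref{star}},\\ \rho(e\cdot X)\varphi_1&\text{otherwise.}\end{cases}
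\]
By \eqref{limits} and the continuity of $\partial_sf$, there are a slab $S$ and a constant $C_1$ such that
\[
(\LL+V+4\gamma)\zeta\le C_1\one_S.
\]
We take $\delta$ so small that $|f(x,w+s)-f(x,w)-Vs|\le\frac\gamma4|s|$ for $|s|\le\delta$. Then $w+Z$ is a supersolution of \eqref{evol} wherever $|Z|\le\delta$ and
\begin{equation}\label{Z}
\partial_tZ-(\LL+V)Z\ge\frac\gamma4|Z|.
\end{equation}
Let $\psi$ be given by Proposition \ref{pro:alt}, and choose $B>0$ such that $\frac\gamma4B\psi\ge C_1$ on $S$.

\step{Step 2. The supersolution in case {\rm(B)}.}
Set $Z:=\eps e^{-3\gamma t}(\zeta-B\psi)$. Then
\[
\partial_tZ-(\LL+V)Z\ge\eps e^{-3\gamma t}\big(\gamma\zeta-C_1\one_S+\gamma B\psi\big)\ge\frac\gamma2\,\eps e^{-3\gamma t}(\zeta+B\psi),
\]
which implies \eqref{Z}. Since $\psi\le Cw$, we can take $\eps>0$ so small that $|Z|\le\delta$ and $\eps B\psi\le w/2$. Thus $\bar u:=w+Z$ is a supersolution. As $\psi\to0$ for $|x\cdot e|\to\infty$, the function $Z(0,\cdot)$ is larger than a positive constant for $-x\cdot e$ large, and also for $x\cdot e$ large in case \eqref{star}. Together with \eqref{limits} and \eqref{bounds}, this gives \eqref{goal}.

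\step{Step 3. The supersolution in case {\rm(A)}.}
Set $Z:=\eps e^{-\gamma t/2}(\zeta+B\psi)$. Then
\[
\partial_tZ-(\LL+V)Z\ge\eps e^{-\gamma t/2}\Big(\frac{7\gamma}2\zeta-C_1\one_S+\frac\gamma2B\psi\Big)\ge\frac\gamma4Z.
\]
Here $\psi$ may be unbounded, so we need to truncate. We claim that there is a stationary supersolution $\hat w\le1$ such that, for all large $R$,
\begin{equation}\label{cap}
w\le\hat w\le w+\delta\ \text{ on }\{x\cdot e\ge R\},\qquad\inf_{R\le x\cdot e\le R+1}(\hat w-w)>0.
\end{equation}
In case \eqref{star}, a small positive multiple of $\varphi_0$ has these properties. Otherwise, take $\hat w:=w^\sigma$. The first property in \eqref{cap} follows from \eqref{limits}. By \eqref{bounds}, we can fix $\sigma>0$ so large that $\hat w-w\ge c\chi$ for some $c>0$. Subtracting the equations of $\hat w$ and $w$ and using the monotonicity of $\rho$, we get $\LL(\hat w-w)\le(M+K)(\hat w-w)$. Hence $\hat w-w\ge ce^{-2(2M+K)}P_2\chi$, and the second property follows from \eqref{pos}.

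Fix $R$ so large that, in addition, $1-w\le\delta$ on $\{x\cdot e\le-R\}$. Then take $\eps$ so small that $Z\le\delta$ on $\{|x\cdot e|\le R+1\}$ and $w+Z<\hat w$ on $\{R\le x\cdot e\le R+1\}$. Define
\[
\bar u:=\begin{cases}\min\{w+Z,1\}&\text{if }x\cdot e\le R+1,\\ \min\{w+Z,\hat w\}&\text{if }x\cdot e\ge R.\end{cases}
\]
The two expressions agree where both apply. At the points where $\bar u=w+Z$ we have $Z\le\delta$. Hence $\bar u$ is a supersolution. Since $Z(0,\cdot)\ge\eps\zeta$, it satisfies \eqref{goal}.

\step{Step 4. Conclusion.}
Let $u_0$ vanish on a half-space $\{x\cdot e>R\}$. By \eqref{goal}, $u_0(\cdot+k)\le\bar u(0,\cdot)$ if $k\in\Gamma$ and $k\cdot e$ is large. The comparison principle yields
\[
u(t,x+k)\le w(x)+\delta\qquad\text{for all }t>0,\ x\in\cO.
\]
Choosing $\delta<1-\sup_{x\cdot e\ge0}w$, we conclude that $u$ is blocked in the direction $e$.

The same argument applies to any datum that tends to $0$ as $x\cdot e\to+\infty$, provided that $\inf\bar u(0,\cdot)>0$. This holds in case \eqref{star}. It also holds if $p\not\equiv0$, because then $w\ge\min p>0$. So it remains to check that Hypothesis \ref{H2} and $p\equiv0$ imply \eqref{star}. In other words, we must show that $\mu_0\ge0$ when $q\equiv0$ and $p\equiv0$.

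Given $\eps>0$, we have $(\LL+\partial_sf(x,0)-\eps)w\le0$ in some half-space $\{x\cdot e>R\}$. There, $v:=w/\varphi_0$ satisfies $\nabla\cdot(\varphi_0^2A\nabla v)\le(\mu_0+\eps)\varphi_0^2v$. Multiply by $g^2/v$, where $g$ is a cut-off function supported in this half-space, and integrate by parts. Since $A\nabla v\cdot\nabla(g^2/v)\le A\nabla g\cdot\nabla g$, we find
\[
-\int_\Om\varphi_0^2\,A\nabla g\cdot\nabla g\le(\mu_0+\eps)\int_\Om\varphi_0^2\,g^2.
\]
Taking wider and wider cut-offs gives $\mu_0+\eps\ge0$, and the proof is complete.
\end{proof}

\section{Invasion across stationary fronts}\label{sec:counter}

We now prove Theorem \ref{th:counter}. Each example is built on a smooth function $f_0$ which vanishes at $0$ and $1$, is nonpositive on $[0,\theta]$ and positive on $(\theta,1)$, and satisfies
\[
F(s):=\int_0^sf_0<0\ \text{ for }s\in(0,1),\qquad F(1)=0.
\]
Let $\Phi$ be the decreasing solution of $\Phi''+f_0(\Phi)=0$ with $\Phi(-\infty)=1$, $\Phi(0)=1/2$, $\Phi(+\infty)=0$. We set $\phi:=-\Phi'=\sqrt{-2F(\Phi)}$.

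In all three examples, the functions $\Phi(x_1-k)$, $k\in\Z$, will be stationary solutions. This prevents the invasion of any compactly supported datum. Indeed, the corresponding solution satisfies $\sup u(1,\cdot)<1$ and has Gaussian decay at time $1$. On the other hand, $\Phi$ decays at most exponentially, because $\phi\le C\Phi$. Thus $u(t,x)\le\Phi(x_1-k)$ for $t\ge1$, if $k$ is large. So we only have to prove that the front-like data invade.

\subsection{Semistable fronts}

For examples $(a)$ and $(b)$, we take $f_0<0$ in $(0,\theta)$ and $f_0(s)=-s$ for $s$ negative or close to $0$. We also take $f_0$ nonincreasing in a left neighborhood of $1$. We set
\begin{equation}\label{f}
f(x,s):=f_0(s)+h(s)\,\big|\sin\pi(x_1-\Phi^{-1}(s))\big|^r,
\end{equation}
where $r\in\{1,2\}$ and $h\in C^\infty_c((0,1))$ is nonnegative and not identically zero. The added term vanishes on the graphs of the functions $\Phi(x_1-k)$. Perturbations that vanish along a stationary front were used by Ding and Giletti \cite{DG} to produce asymmetric speeds. Here they make the fronts semistable, like those in \cite{DLX}.

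Let $u$ be the solution with datum $u_0(x\cdot e)$, where $u_0=1$ on $(-\infty,0)$.

\begin{lemma}\label{lem:stall}
There is $y_1>0$ such that
\begin{equation}\label{gauss}
1-u(t,x)\le e^{-(x\cdot e+y_1)^2/(4t)}\qquad\text{for }t>0,\ x\cdot e\le-y_1.
\end{equation}
If $u$ does not invade, then $e=e_1$, and there are $k\in\Z$ and $t_n\to+\infty$ such that
\begin{equation}\label{stall}
\liminf_{t\to+\infty}\,\inf_x\big(u(t,x)-\Phi(x_1-k)\big)\ge0,\qquad u(t_n,x)\to\Phi(x_1-k)\ \text{ locally uniformly}.
\end{equation}
\end{lemma}

\begin{proof}
The proof has three steps.

\step{Step 1. A first lower bound.}
Take $y_0$ such that $f_0(s)=-s$ for $s\le\Phi(y_0)$. Following \cite{FM}, consider
\[
\underline u:=\Phi(y)-e^{-t/2}\vartheta(y),\qquad y:=x\cdot e-\xi(t),\qquad\xi(t):=-y_0-C(1-e^{-t/2}),
\]
where $\vartheta(y):=1-\rho(y-y_0)$. The quantity $\partial_t\underline u-\Delta\underline u-f_0(\underline u)$ equals $\xi'\phi$ for $y\le y_0-1$, and $\xi'\phi-\frac12e^{-t/2}$ for $y\ge y_0$. In between, it is at most $\xi'\phi+C'e^{-t/2}$, with $C'$ independent of $C$. So it is nonpositive if $C$ is large. Since $f\ge f_0$ and $\underline u(0,\cdot)\le\one_{\{x\cdot e<0\}}$, we obtain $u\ge\underline u$.

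In particular, $u>\theta$ for all $t>0$ in some half-space $\{x\cdot e\le-y_1\}$, $y_1>0$. There, $1-u$ is a subsolution of the heat equation with zero initial datum, and \eqref{gauss} follows. We also deduce that
\[
\xi^*:=\sup\Big\{\xi\in\R:\ \liminf_{t\to+\infty}\,\inf_x\big(u(t,x)-\Phi(x\cdot e-\xi)\big)\ge0\Big\}>-\infty.
\]
Assume that $u$ does not invade. Then $\xi^*$ is finite, and the supremum is attained because $\Phi$ is uniformly continuous.

\step{Step 2. Contact in the limit.}
We claim that $u(t_n,x_n)-\Phi(x_n\cdot e-\xi^*)\to0$ for some $t_n\to+\infty$ and some $x_n$ with $x_n\cdot e$ bounded. Suppose not. Then, for every $R$, there is $\sigma\in(0,1)$ such that
\[
v:=\big(\Phi(x\cdot e-\xi^*-\sigma)-u\big)^+
\]
vanishes on $\{|x\cdot e|\le R\}$ for large $t$. Take $R$ large. For $|x\cdot e|>R$ and $t$ large, wherever $v>0$, the two values $u$ and $\Phi(x\cdot e-\xi^*-\sigma)$ are both close to $0$ or both close to $1$. Since $f_0$ is nonincreasing there, $v$ is a subsolution of the heat equation for large $t$.

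Given $\eps>0$, at any large time we have $v\le\eps+\Phi(x\cdot e-\xi^*-\sigma)-\Phi(x\cdot e-\xi^*)$. The last difference is an integrable function of $x\cdot e$, so its evolution by the heat equation tends uniformly to $0$. Hence $\limsup_{t\to+\infty}\sup_xv\le\eps$. As $\eps$ is arbitrary, this contradicts the definition of $\xi^*$.

\step{Step 3. Conclusion.}
Let $k_n\in\Z^N$ be such that $x_n-k_n\in[0,1)^N$. Up to extraction, $\xi^*-k_n\cdot e\to\xi_\infty$, and $u(\cdot+t_n,\cdot+k_n)$ converges to an entire solution. This solution lies above the subsolution $\Phi(x\cdot e-\xi_\infty)$ and touches it at time $0$. By the strong maximum principle they coincide for $t\le0$, so $\Phi(x\cdot e-\xi_\infty)$ is a solution. In view of \eqref{f}, $x_1-x\cdot e+\xi_\infty$ takes integer values on a nonempty open set. This forces $e=e_1$ and $\xi_\infty\in\Z$. Then $\xi^*\in\Z$, and \eqref{stall} holds with $k=\xi^*$.
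\end{proof}

We have to rule out \eqref{stall}, so we assume that it holds. The solution then depends only on $t$ and $y:=x_1$, and after an integer translation we may suppose that $k=0$. We write
\[
D:=(\Phi-u)^+,\qquad\HH:=\partial_{yy}+f_0'(\Phi).
\]
Note that $\sup_yD(t,y)\to0$ as $t\to+\infty$. In both examples there will be $\delta_1>0$ such that
\begin{equation}\label{tangent}
f(y,\Phi(y)+s)\ge f_0(\Phi(y))+f_0'(\Phi(y))\,s\qquad\text{for }y\in\R,\ |s|\le\delta_1.
\end{equation}
The contradiction will come from the next lemma.

\begin{lemma}\label{lem:cross}
Assume \eqref{stall} with $k=0$, and \eqref{tangent}. There is $\eps_0>0$ such that, if $T>0$, $Z_0\le u(T,\cdot)-\Phi$ and $\|Z_0\|_{L^2}+\|Z_0\|_{L^\infty}\le\eps_0$, then $\int_\R Z_0\phi\le0$.
\end{lemma}

\begin{proof}
The operator $\HH$ is self-adjoint on $L^2(\R)$, and $\HH\phi=0$ with $0<\phi\in L^2(\R)$. Hence $\HH\le0$, and its kernel is spanned by $\phi$. Set $Z(t):=e^{t\HH}Z_0$. Its $L^2$ norm is nonincreasing, so $|Z|\le\delta_1$ for all $t$ if $\eps_0$ is small, by parabolic estimates. By \eqref{tangent}, $\Phi+Z$ is a subsolution, whence $u(T+t,\cdot)\ge\Phi+Z(t)$. By the spectral theorem, $Z(t)$ converges to $\phi\int Z_0\phi/\int\phi^2$ in $L^2$, and then uniformly. The second property in \eqref{stall} gives the result.
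\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter} $(a)$]
We take $r=2$ and $u_0=\one_{(-\infty,0)}$.

\step{Step 1. Choice of $f_0$ and $h$.}
Choose $f_0$ convex on $(-\infty,\theta_1]$ and equal to $(1-s)^4$ on $[\theta_2,+\infty)$, where $\theta<\theta_1<\theta_2<1$. This is compatible with $F(1)=0$ if $\theta_1$ is close to $\theta$ and $\theta_2$ is close to $1$. From $\phi=\sqrt{-2F(\Phi)}$ we get
\[
1-\Phi\asymp|y|^{-2/3},\quad\phi\asymp|y|^{-5/3}\quad\text{as }y\to-\infty,\qquad\Phi=\phi=ce^{-y}\quad\text{for large }y.
\]
Let $I$ be a compact interval such that $\Phi(I)\subset(\theta,1)$ contains $[\theta_1,\theta_2]$ in its interior. We have
\[
\partial_{ss}f(y,\Phi(y))=f_0''(\Phi)+2\pi^2h(\Phi)/\phi^2.
\]
Choose $h\in C_c^\infty((\theta,1))$ so that this is at least $2$ on $I$. Using Taylor's formula on $I$, and the convexity of $f_0$ outside $I$, we find $\delta_1>0$ such that
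\begin{equation}\label{quad}
f(y,\Phi+s)\ge f_0(\Phi)+f_0'(\Phi)s+\tfrac12s^2\one_I\qquad\text{for }y\in\R,\ |s|\le\delta_1.
\end{equation}
In particular \eqref{tangent} holds, and $f$ has the properties listed in $(a)$.

\step{Step 2. Decay of the deficit.}
Take $t_0>0$ such that $D\le\delta_1$ for $t\ge t_0$. By \eqref{quad}, $D$ is then a subsolution of
\begin{equation}\label{D}
\partial_tD=\HH D-\tfrac12D^2\one_I .
\end{equation}
By \eqref{gauss}, $D(t_0,y)=0$ for $-y$ large, while $D\le\Phi=\phi$ for $y$ large. Thus $D(t_0,\cdot)\le K_0\phi$ for some $K_0$, and $K_0\phi$ is a supersolution of \eqref{D}.

Observe that $\int(1+y^2)\phi^2<\infty$. Let $C_2:=\int(1+y^2)\phi^2/\int_I\phi^2$, and define $G$ up to a constant by
\[
\phi^2(y)G'(y)=\int_{-\infty}^y\big(C_2\one_I(z)-1-z^2\big)\phi^2(z)\,dz.
\]
Then $\HH(\phi G)=(C_2\one_I-1-y^2)\phi$. Moreover, $-G'\asymp|y|^3$ at $-\infty$ and $G'\asymp y^2$ at $+\infty$. So we can choose the constant in such a way that $0\le G\le C(1+y^2)^2$. For $\tau:=t-t_0>0$, set
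\[
m:=\frac\alpha\tau+\frac{2\alpha G}{\tau^2}.
\]
Where $m\le K_0$, we have $G/\tau\le\sqrt{K_0G/(2\alpha)}\le(1+y^2)/4$, provided $\alpha$ is large. At such points,
\[
(\partial_t-\HH)(\phi m)=\frac{\alpha\phi}{\tau^2}\Big(-1-\frac{4G}\tau+2(1+y^2)-2C_2\one_I\Big)\ge-\frac{2\alpha C_2\phi}{\tau^2}\one_I\ge-\frac12(\phi m)^2\one_I .
\]
The last inequality holds if $\alpha\min_I\phi\ge4C_2$. Hence $\phi\min\{m,K_0\}$ is a supersolution of \eqref{D}, equal to $K_0\phi$ for small $\tau$. We infer that
\[
\frac D\phi\le\min\{m,K_0\}\le\frac{\alpha+\sqrt{2\alpha K_0G}}\tau\le\frac{C(1+y^2)}\tau.
\]
Consequently, as $t\to+\infty$,
\[
\int_\R D(t,\cdot)\phi=O(1/t),\qquad\|D(t,\cdot)\|_{L^2}+\|D(t,\cdot)\|_{L^\infty}\to0.
\]

\step{Step 3. The excess in the tail prevails.}
Let $J_T:=[-2T^{2/3},-T^{2/3}]$. For large $T$, \eqref{gauss} yields $1-u(T,\cdot)\le\frac12(1-\Phi)$ on $J_T$. Therefore
\[
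Z_0:=\tfrac12(1-\Phi)\one_{J_T}-D(T,\cdot)\le u(T,\cdot)-\Phi.
\]
We have $\int_{J_T}(1-\Phi)^2\asymp T^{-2/9}$, so the $L^2$ and $L^\infty$ norms of $Z_0$ tend to $0$. On the other hand, $\int_{J_T}(1-\Phi)\phi\asymp T^{-8/9}$, and thus
\[
\int_\R Z_0\phi\ge cT^{-8/9}-CT^{-1}>0\qquad\text{for large }T.
\]
This contradicts Lemma \ref{lem:cross}. By Lemma \ref{lem:stall}, $u$ invades for every $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter} $(b)$]
We take $r=1$, $u_0(y)=1/\max\{1,y\}$, and $f_0$ such that $f_0'=-1$ outside $[2\delta_0,1-2\delta_0]$, for some $\delta_0>0$. On the compact interval $I:=\Phi^{-1}([\delta_0,1-\delta_0])$,
\[
f(y,\Phi+s)-f_0(\Phi)=f_0'(\Phi)s+\frac{\pi h(\Phi)}\phi|s|+O(s^2).
\]
Choose $h$ so that $\pi h(\Phi)/\phi\ge|f_0'(\Phi)+1|+1$ on $I$. Then, for some $\delta_1\in(0,\delta_0)$,
\begin{equation}\label{corner}
f(y,\Phi+s)-f_0(\Phi)\ge\max\{f_0'(\Phi)s,\,-s\}\qquad\text{for }y\in\R,\ |s|\le\delta_1.
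\end{equation}
In particular \eqref{tangent} holds.

Fix $t_0>0$ with $D(t_0,\cdot)\le\delta_1$. Since $f\ge-Ms$, comparison with the heat equation gives $u(t_0,y)\ge2c/y$ for large $y$, with $c>0$. The tails of $\Phi$ are exponential. Together with \eqref{gauss}, this shows that $D(t_0,\cdot)$ has compact support and that, for large $R$,
\[
Y_0:=\frac cy\one_{\{y>R\}}-D(t_0,\cdot)\le u(t_0,\cdot)-\Phi,\qquad|Y_0|\le\delta_1.
\]
Let $Y$ solve $\partial_tY=\partial_{yy}Y-Y$ with datum $Y_0$. By \eqref{corner}, $\Phi+Y$ is a subsolution, so $Y(t,\cdot)\le u(t_0+t,\cdot)-\Phi$. The $L^2$ and $L^\infty$ norms of $Y(t,\cdot)$ tend to $0$. Finally,
\[
\sqrt{4\pi t}\,e^t\int_\R Y(t,\cdot)\phi=\int_\R Y_0(y)\Big(\int_\R e^{-(y-z)^2/(4t)}\phi(z)\,dz\Big)dy\underset{t\to+\infty}{\longrightarrow}+\infty.
\]
Indeed, the inner integral increases to $1$, the function $Y_0^-$ is integrable, and $Y_0^+$ is not. So $Z_0=Y(t,\cdot)$ contradicts Lemma \ref{lem:cross} for large $t$.
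\end{proof}

\subsection{A homogeneous example}

\begin{proof}[Proof of Theorem \ref{th:counter} $(c)$]
We take $f=f_0$, with $f_0(s)=1-s$ near $1$ and $f_0(s)=-e^{-1/s}\sin^2(1/s)$ for small $s>0$. Let $\delta_n\in(0,\theta)$ be zeros of $f_0$ that decrease to $0$. We work in the single variable $y=x\cdot e$.

\step{Step 1. Data bounded from below.}
Let $v_n$ be the solution with datum $\max\{\one_{\{y<0\}},\delta_n\}$. We recall the classical argument, see \cite{AW}, which shows that $v_n\to1$ uniformly on each half-line $(-\infty,L]$. Pick $\eta\in(\theta,1)$ with $F(\eta)>F(\delta_n)$. The solution of $\psi''+f_0(\psi)=0$ with $\psi(0)=\eta$, $\psi'(0)=0$ reaches the value $\delta_n$ on both sides. Extended by $\delta_n$, it is a stationary subsolution. The solution issued from it increases to a steady state. By sliding, this steady state lies above all translates of $\psi$, so it is at least $\eta$ and hence equal to $1$. It remains to note that $v_n(0,\cdot)$ lies above all the translates of $\psi$ that are far enough to the left.

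\step{Step 2. The solution cannot recede.}
There is $\eps\in(0,1/2)$ such that, for any solution $u$ and any $n$ and $T$, the inequality
\begin{equation}\label{lock}
u(T,y)\ge\Phi(y-n)-\eps\one_{\{y<n\}}\qquad\text{for all }y
\end{equation}
implies $\liminf_{t\to+\infty}u(t,\cdot)\ge\Phi(\cdot-n+1)$, uniformly. To see this, compare $u(T+t,y)$ with
\[
\Phi(z)-\eps e^{-t/2}\rho(z-1),\qquad z:=y-n+C\eps(1-e^{-t/2}).
\]
The computation in Step 1 of the proof of Lemma \ref{lem:stall}, now using $f_0'=-1$ near $1$, shows that this is a subsolution if we take $C$ large and then $\eps\le1/C$ small.

\step{Step 3. Construction of the datum.}
Set $\beta(y):=\sqrt{\Phi(y/2)}$ and
\[
u_0(y):=\max\Big\{\one_{\{y<0\}},\ \beta(y),\ \sup_n\delta_n\one_{\{y<R_n\}}\Big\}.
\]
This datum is front-like whatever the numbers $R_n$ are. Fix $n$. By Step 1 and the bound $v_n\ge\delta_n$, there is a time $T_n$ at which $v_n$ satisfies \eqref{lock} with a uniform positive margin. Since $\beta$ is decreasing and $f_0\ge-Ms$, we have $u(T_n,y)\ge\frac12e^{-MT_n}\beta(y)$. This exceeds $\Phi(y-n)$ for $y$ larger than some $y_n$, independently of the choice of the $R_j$. On $(-\infty,y_n]$ we use the fact that $u_0\ge v_n(0,\cdot)$ on $(-\infty,R_n)$. It implies that $u(T_n,\cdot)\ge v_n(T_n,\cdot)-o(1)$ uniformly on $(-\infty,y_n]$ as $R_n\to+\infty$, again independently of the other $R_j$. We can therefore choose each $R_n$ so that $u$ satisfies \eqref{lock} at time $T_n$. By Step 2, $u$ invades.
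\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BN} H.~Berestycki and G.~Nadin, Asymptotic spreading for general heterogeneous Fisher-KPP type equations, \emph{Mem. Amer. Math. Soc.} 280 (2022).

\bibitem{DG} W.~Ding and T.~Giletti, Admissible speeds in spatially periodic bistable reaction-diffusion equations, \emph{Adv. Math.} 389 (2021), 107889.

\bibitem{DLX} W.~Ding, X.~Liang and L.~Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228.

\bibitem{DR} R.~Ducasse and L.~Rossi, Blocking and invasion for reaction-diffusion equations in periodic media, \emph{Calc. Var. Partial Differential Equations} 57 (2018), 142. Statements are numbered as in arXiv:1711.07389.

\bibitem{FM} P.~C. Fife and J.~B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

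\bibitem{F} R.~A. Fisher, The wave of advance of advantageous genes, \emph{Ann. Eugenics} 7 (1937), 355--369.

\bibitem{GR} T.~Giletti and L.~Rossi, Stability of propagating terraces in spatially periodic multistable equations in $\R^N$, arXiv:2503.07128.

\bibitem{GHR} H.~Guo, F.~Hamel and L.~Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.

\bibitem{KPP} A.~N. Kolmogorov, I.~G. Petrovski and N.~S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou, S\'er. Intern. A} 1 (1937), 1--26.

\bibitem{L} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LS} P.-L. Lions and P.~E. Souganidis, Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 667--677.

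\bibitem{W} H.~F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, \emph{J. Math. Biol.} 45 (2002), 511--548.

\end{thebibliography}

\end{document}
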